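\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sep}{sep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the dichotomy for subcontinua of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matviichuk proved that, under a continuous self-map of a tree, every
subcontinuum is asymptotically periodic or asymptotically degenerate.
We give a short elementary proof, based on repeating and deleting
blocks in a finite sequence of arcs. It also gives an explicit period
for a subcontinuum containing a periodic point. The theorems on the
entropy of the connected and functional envelopes are recovered as
applications.
\end{abstract}

\maketitle

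\section{Introduction}

Let $X$ be a compact metric space and $f:X\to X$ a map; all maps in
this paper are continuous. The formula $\mathcal F(A)=f(A)$ defines a
map on the space $\Con(X)$ of nonempty compact connected subsets of
$X$, taken with the Hausdorff metric $d_H$. The system
$(\Con(X),\mathcal F)$ is the \emph{connected envelope} of $(X,f)$. A
continuum $A\in\Con(X)$ is \emph{asymptotically periodic} if
$f^{pn}(A)$ converges as $n\to\infty$ for some $p\ge1$, and
\emph{asymptotically degenerate} if $\diam f^n(A)\to0$.

The main theorem of Matviichuk's paper \cite{M} says that, when $X$ is
a tree, every subcontinuum has at least one of these two properties.
Our purpose is to give a short proof of it (Theorem~\ref{th:main}).
We use only the elementary topology of trees, their fixed point
property and the pigeonhole principle.

Two earlier proofs are known to us. The one in \cite{M} studies the
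set-theoretic upper limit of the sets $f^n(A)$. It shows that this set
is mapped onto itself, and then removes its ends by two inductions
that pass to subsystems and quotient trees. A further induction and a
description of all orbits handle maps without periodic cut-points.
Jeli\'c and Oprocha \cite{JO2} extended the theorem to graphs, where a
third alternative, related to irrational rotations, appears. They use
the Auslander--Ellis theorem, Blokh's classification of $\omega$-limit
sets and their own description of recurrent subcontinua \cite{JO1}.

In Section~\ref{sec:per} we treat a continuum $A$ that contains a
periodic point (Theorem~\ref{th:per}). This is the hard case, and the
new idea lies here. We ask at which times a given point $x$ belongs to
$f^n(A)$. Each such time is witnessed by a finite sequence of arcs,
which can be lengthened or shortened wherever two of the arcs are
nested (Lemma~\ref{lm:pump}). Convergence follows at once, with an
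explicit period, and both inductions disappear. Inserting and deleting
cycles is a familiar device from the pumping lemma for automata and
from the study of Boolean and max-plus matrix powers (see, e.g.,
\cite{MNS}). The pigeonhole principle is applied to arcs covering one
another in \cite{M} and \cite{JO1} as well, to find an arc covered by
one of its own images. Here we also exploit the opposite inclusion.

In Section~\ref{sec:noper} we show that a connected invariant set
without periodic points is attracted to a single point
(Theorem~\ref{th:noper}). The two ingredients, an attracting endpoint
and the finite boundary of its immediate basin, are taken from
\cite{M}. We find the endpoint by one standard retraction (compare
\cite{BO}, and the fixed point theorem for trees in \cite{FJ}), and
connectedness makes the study of individual orbits unnecessary.

Section~\ref{sec:main} combines the two cases, by the same reduction
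as in \cite{M}, and this completes the proof. For completeness we then
derive the two entropy theorems of \cite{M}.

\section{Subcontinua containing a periodic point}\label{sec:per}

A \emph{tree} is a finite connected topological graph containing no
circle. The one-point tree is trivial for our purposes and is
excluded. Points that disconnect a tree are its \emph{cut-points}, and
the finitely many remaining points are its \emph{endpoints}. We write
$[x,y]$ for the arc joining $x$ and $y$, and count $[x,x]=\{x\}$ as an
arc. A set $Y$ is \emph{invariant} under $f$ if $f(Y)\subseteq Y$. We
use the following standard properties of a tree $T$ (see \cite{N}).
\begin{itemize}
\item A connected subset of $T$ has finite boundary and contains the
arc joining any two of its points. Its closure, if it has more than
one point, is a tree.
\item $T$ is locally connected. For each $\varepsilon>0$ there is a
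finite set whose complement has only components of diameter less than
$\varepsilon$.
\item Every map $T\to T$ has a fixed point.
\end{itemize}
For $B_n\in\Con(T)$, the set $\liminf B_n$ (respectively
$\limsup B_n$) consists of the points each of whose neighbourhoods
meets all but finitely many (respectively infinitely many) of the
$B_n$. The sequence converges exactly when these two sets coincide.

Throughout this section $T$ is a tree with $k$ endpoints, and
\[
p=\lcm(1,2,\dots,k).
\]
Given $o\in T$, every arc $[o,y]$ is an initial segment of $[o,e]$ for
some endpoint $e$. Hence
\begin{equation}\label{eq:nested}
\text{among any $k+1$ arcs starting at $o$, one is contained in
another.}
\end{equation}

\begin{lemma}\label{lm:pump}
Let $f:T\to T$ be a map and let $A\in\Con(T)$ contain a fixed point
$o$. If $n\ge k^2p$ and $x\in f^n(A)$, then either $x\in f^{n-p}(A)$,
or $x\in f^{n+jp}(A)$ for all $j\ge0$.
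\end{lemma}

\begin{proof}
By a \emph{chain of length $m$} we mean a sequence $J_0,\dots,J_m$ of
arcs starting at $o$ such that
\[
J_0\subseteq A,\qquad
J_{i+1}\subseteq f(J_i)\quad(0\le i<m),\qquad
x\in J_m.
\]
If there is a chain of length $m$, then $x\in f^m(A)$. Writing
$x=f^n(a)$ with $a\in A$, we get a chain of length $n$ by putting
$J_i=[o,f^i(a)]$.

When $J_i$ and $J_{i+d}$ are nested, the block $J_i,\dots,J_{i+d-1}$
of $d$ arcs can be changed in one of two ways, and the result is again
a chain.
\begin{itemize}
\item[(R)] If $J_i\subseteq J_{i+d}$, the block can be \emph{repeated}
any number of times, because $J_i\subseteq f(J_{i+d-1})$.
\item[(D)] If $J_{i+d}\subseteq J_i$, the block can be \emph{deleted},
because $J_{i+d}\subseteq f(J_{i-1})$ (or $J_{i+d}\subseteq A$, when
$i=0$).
\end{itemize}
Apply \eqref{eq:nested} to $J_{tk},\dots,J_{tk+k}$ for each
$t=0,\dots,kp-1$. This gives $kp$ pairwise disjoint blocks, each of
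type (R) or (D). The size $d$ of each block is at most $k$, and so
divides $p$.

If some block is of type (R), inserting $jp/d$ more copies of it gives
a chain of length $n+jp$. Otherwise all $kp$ blocks are of type (D),
and at least $p$ of them have the same size $d$. Deleting $p/d$ of
these, from left to right, gives a chain of length $n-p$.
\end{proof}

\begin{theorem}\label{th:per}
Let $f:T\to T$ be a map and let $A\in\Con(T)$ contain a periodic point
$o$ of period $q$. Then $f^{pqn}(A)$ converges as $n\to\infty$.
\end{theorem}

\begin{proof}
Passing to $f^q$, we may assume that $f(o)=o$. Put $B_n=f^{pn}(A)$. By
Lemma~\ref{lm:pump}, a point of $B_n\setminus B_{n-1}$ with $n\ge k^2$
stays in all later sets of the sequence. So a point that lies in
infinitely many $B_n$ lies in all but finitely many of them.

Clearly $o\in\liminf B_n$. Let $x\in\limsup B_n$, $x\ne o$, and let
$U\not\ni o$ be a connected open neighbourhood of $x$. Infinitely many
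$B_n$ meet $U$. Being connected and containing $o$, they meet the
finite set $\partial U$. Thus some point of $\partial U$ lies in
infinitely many $B_n$, hence in all but finitely many. Since $U$ can
be arbitrarily small, $x\in\liminf B_n$.
\end{proof}

\begin{remark}
For an interval $p=2$, and we recover Fedorenko's theorem
\cite{F1,F2}. For trees, \cite{M} gives no explicit period, while a
bound in terms of $k$ is obtained by a separate argument in
\cite{JO2}. No number smaller than $p$ works for all maps of the star
with $k$ legs, since for each $d\le k$ one can permute $d$ legs
cyclically.
\end{remark}

\begin{remark}
The same proof works on any finite graph $G$, with a different $k$.
Declare $o$ to be a vertex. An arc starting at $o$ enters each edge at
most once, and two such arcs that enter the same sequence of oriented
edges are nested. So \eqref{eq:nested} holds with some $k$ depending
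only on $G$. For the initial chain, take an arc $J_0\subseteq A$ from
$o$ to $a$, and then arcs $J_{i+1}\subseteq f(J_i)$ from $o$ to
$f^{i+1}(a)$. Nothing else changes. In particular, the period of a
periodic subcontinuum containing a fixed point is bounded in terms of
$G$ alone. This answers the part about periods of the question posed
in the introduction of \cite{JO2}.
\end{remark}

\section{Connected invariant sets without periodic points}
\label{sec:noper}

\begin{lemma}\label{lm:end}
Let $f:T\to T$ be a map of a tree that fixes no cut-point. Then there
are a fixed point $s$ and an open invariant set $W\ni s$ on which
$f^n\to s$ uniformly.
\end{lemma}

\begin{proof}
For each endpoint $e$ choose a point $e'$ inside the edge at $e$, so
that the arcs $[e,e']$ are pairwise disjoint. The tree
$K=T\setminus\bigcup_e[e,e')$ consists of cut-points of $T$. Let
$r:T\to K$ be the retraction that collapses each $[e,e']$ to $e'$. The
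map $r\circ f|_K$ has a fixed point, and this point is not fixed by
$f$. So it is $s'$ for some endpoint $s$, and $f(s')\in[s,s')$.

Identify $[s,s']$ with $[0,1]$, where $s=0$. The conditions
$f(z)\in[0,z)$ and $f(z)\notin[0,z]$ split $(0,1]$ into two relatively
open sets, and the first contains $1$. Hence $f(z)\in[0,z)$ for all
$z\in(0,1]$, and $f(0)=0$ by continuity. The intervals $f^n([0,1])$
decrease to an interval $[0,t]$ that is mapped onto itself, which
forces $t=0$. Take $W=[s,s')$.
\end{proof}

\begin{theorem}\label{th:noper}
Let $f:T\to T$ be a map of a tree and let $Y\subseteq T$ be a nonempty
connected invariant set without periodic points. Then there is a point
$s$ such that $f^n(A)\to\{s\}$ for every continuum $A\subseteq Y$.
\end{theorem}

\begin{proof}
The set $Y$ has more than one point, so $\overline Y$ is an invariant
tree and we may assume that $T=\overline Y$. A dense connected subset
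contains every cut-point, so Lemma~\ref{lm:end} provides $s$ and $W$.
The set $U=\bigcup_{n\ge0}f^{-n}(W)$ is an increasing union of open
sets, and $f^{-1}(U)=U$. Its component $V$ containing $s$ is open and
invariant. Therefore $\partial V=\overline V\setminus U$ is invariant
too.

As $\partial V$ is finite, the orbit of each of its points contains a
periodic point. So $Y$ misses $\partial V$. But $Y$ is connected and,
being dense, meets $V$. Hence $Y\subseteq V\subseteq U$. By
compactness, a continuum $A\subseteq Y$ lies in some $f^{-m}(W)$, and
then $f^n(A)\to\{s\}$.
\end{proof}

\section{The dichotomy and the entropy of induced systems}
\label{sec:main}

\begin{theorem}[Matviichuk]\label{th:main}
For every map $f:T\to T$ of a tree, every $A\in\Con(T)$ is
asymptotically periodic or asymptotically degenerate, possibly both.
\end{theorem}

\begin{proof}
Suppose first that the sets $f^n(A)$ are pairwise disjoint. Given
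$\varepsilon>0$, take a finite set that cuts $T$ into components of
diameter less than $\varepsilon$. Only finitely many $f^n(A)$ meet it,
so $A$ is asymptotically degenerate.

Otherwise there are $m\ge0$ and $q\ge1$ such that $B=f^m(A)$ meets
$g(B)$, where $g=f^q$. Then $Y=\bigcup_{n\ge0}g^n(B)$ is connected and
$g$-invariant. If $Y$ contains a periodic point, apply
Theorem~\ref{th:per} to $g$ and to a set $g^j(B)$ containing that
point. If it does not, apply Theorem~\ref{th:noper} to $g$ and $B$. In
both cases $f^{a+bn}(A)$ converges as $n\to\infty$, for some $a\ge0$
and $b\ge1$. Since $\mathcal F$ is continuous, we may increase $a$ to
a multiple of $b$. Thus $A$ is asymptotically periodic.
\end{proof}

We turn to the applications. For a map $f$ of a compact metric space,
a set is \emph{$(n,f,\varepsilon)$-separated} if the orbits of any two
of its points are more than $\varepsilon$ apart at some time
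$0\le i<n$. Let $\sep(n,f,\varepsilon)$ be the largest size of such a
set, and put
\[
h(f,\varepsilon)=\limsup_{n\to\infty}\frac1n\log\sep(n,f,\varepsilon).
\]
As $\varepsilon$ decreases to $0$, this quantity increases to the
topological entropy $h(f)$. We need two textbook facts \cite{W}. The
entropy of the $N$-fold Cartesian power of $f$ is $Nh(f)$, and $h(f)$
is the supremum of the entropies $h_\mu(f)$ of the ergodic invariant
Borel probability measures (the variational principle).

The next theorem is \cite[Theorem~4]{M}. We reach it through recurrent
continua, as in \cite{JO1}.

\begin{theorem}\label{th:con}
For every map $f:T\to T$ of a tree, $h(\mathcal F)=h(f)$.
\end{theorem}

\begin{proof}
The singletons form a subsystem conjugate to $(T,f)$, so
$h(\mathcal F)\ge h(f)$. Let $\mu$ be an ergodic measure for
$\mathcal F$. By the Poincar\'e recurrence theorem, $\mu$-almost every
$A$ is a limit point of its own trajectory. By Theorem~\ref{th:main},
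such an $A$ is a singleton or is periodic. By ergodicity, $\mu$ is
carried either by the singletons or by the fixed points of some
$\mathcal F^m$. Accordingly $h_\mu(\mathcal F)\le h(f)$ or
$h_\mu(\mathcal F)=0$, and the variational principle gives
$h(\mathcal F)\le h(f)$.
\end{proof}

Let $\rho$ be the metric of $T$. Give $T\times T$ the maximum metric,
and let $\rho_H$ be the corresponding Hausdorff metric. Identify each
map $T\to T$ with its graph, and let $\mathcal S$ be the closure of
the set of these graphs among the nonempty compact subsets of
$T\times T$. The map $F(\Gamma)=(\mathrm{id}\times f)(\Gamma)$ of
$\mathcal S$ extends $\varphi\mapsto f\circ\varphi$. The system
$(\mathcal S,F)$ is the \emph{functional envelope} of $(T,f)$
\cite{AKS}. The last theorem is \cite[Theorem~5]{M}, and we follow the
counting argument given there.

\begin{theorem}\label{th:fun}
Let $f:T\to T$ be a map of a tree. Then $h(F)=0$ if $h(f)=0$, and
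$h(F)=+\infty$ if $h(f)>0$.
\end{theorem}

\begin{proof}
Let $h(f)=0$ and $\varepsilon>0$. Cover $T$ by continua
$T_1,\dots,T_N$ of diameter at most $\varepsilon$. If two maps satisfy
$d_H(\varphi(T_j),\psi(T_j))\le\varepsilon$ for all $j$, then
$\rho_H(\varphi,\psi)\le\varepsilon$. After a small perturbation, any
$(n,F,\varepsilon)$-separated set consists of maps. The assignment
$\varphi\mapsto(\varphi(T_1),\dots,\varphi(T_N))$ then carries it
injectively to a set that is separated, with the same $n$ and
$\varepsilon$, for the $N$-fold Cartesian power of $\mathcal F$ in the
maximum metric. Hence $h(F,\varepsilon)\le Nh(\mathcal F)=0$ by
Theorem~\ref{th:con}.

Now let $h(f)>0$. Given $N$, choose pairwise disjoint closed balls of
a common radius $\delta>0$, with centres $c_1,\dots,c_N$. Let
$\varepsilon<\delta$ and let $E\subseteq T$ be
$(n,f,\varepsilon)$-separated. For each $y\in E^N$ take a map
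$\varphi_y:T\to T$ equal to $y_j$ on the $j$th ball, for every $j$.
(Use Tietze's theorem to get a map $T\to[1,N]$ equal to $j$ on that
ball, and compose it with a path.) If $y_j\ne y'_j$, then for some
$i<n$ the point $(c_j,f^i(y_j))$ is more than $\varepsilon$ away from
the graph of $f^i\circ\varphi_{y'}$. So the maps $\varphi_y$ form an
$(n,F,\varepsilon)$-separated set of size $|E|^N$, and
$h(F)\ge Nh(f,\varepsilon)$. Let $\varepsilon\to0$ and then
$N\to\infty$.
\end{proof}

\end{document}
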